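\documentclass[12pt,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rb}{{\overline\rho}}

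\title{Lifting mod $p$ Representations of Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a cocompact Fuchsian group and $k$ an algebraically closed field of characteristic $p>0$. If $\Gamma$ has no $p$-torsion, we prove that every representation $\Gamma\to\GL_n(k)$ lifts to the Witt vectors. The same holds for orthogonal and symplectic groups when $p$ is odd, and for any connected reductive group of Coxeter number $h$ when $p\geq 2h-1$. For arbitrary $p$ we determine which linear representations lift to characteristic zero when the genus is positive, and in genus at least two we find the irreducible components of the generic fiber of every deformation ring. The $(2,3,7)$ triangle group has a mod $3$ representation with no lift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about a mod $p$ representation is whether it comes from characteristic zero. For the absolute Galois group of a $p$-adic field, B\"ockle \cite{Boc} produced lifts modulo $p^2$, and Emerton and Gee \cite{EG} produced lifts to characteristic zero. B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP} showed that the deformation rings are flat complete intersections and determined their components. Khare and Larsen \cite{KL} have studied the problem of which groups have liftable representations.

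The geometric counterparts of local Galois groups are surface groups and, more generally, Fuchsian groups. Their representation varieties have been studied in characteristic zero and in characteristic $p$, partly because they control finite quotients of Lie type \cite{LS,LL}. Here a count of equations cannot settle the lifting problem. These varieties have components of excess dimension, on which every representation is reducible and has nonzero obstruction group. The orbit of a sum of several copies of a rigid representation of a triangle group is the simplest example.

This paper solves the lifting problem for $\GL_n$ whenever $p$ does not divide the order of a torsion element, and for all $p$ when the genus is positive. In the first case we also treat other reductive groups. Nothing is assumed about the image of the representation.

\subsection{Main Results}

Fix integers $g,r\geq 0$ and $m_1,\dots,m_r\geq 1$, and put
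\[
\Gamma=\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_r : x_j^{m_j}=1,\ [a_1,b_1]\cdots[a_g,b_g]x_1\cdots x_r=1\rangle ,
\]
where $[a,b]=aba^{-1}b^{-1}$. We call $g$ the genus and the $m_j$ the periods. The cocompact Fuchsian groups are those with $2g-2+\sum(1-1/m_j)>0$, but we never use this inequality. A prime $p$ is \emph{tame} if it divides no period. Unless stated otherwise, $k$ is an algebraically closed field of characteristic $p$. We write $W=W(k)$ for its ring of Witt vectors.

\begin{question}\label{Q}
Let $G$ be a split connected reductive group over $W$. Which homomorphisms $\rb:\Gamma\to G(k)$ lift to characteristic zero, that is, to the ring of integers of a finite extension of $W[1/p]$? Which lift to $W$?
\end{question}

Our first theorem concerns tame primes. Let $h$ be the largest Coxeter number of a simple factor of $G$.

\begin{theorem}\label{A}
Suppose $p$ is tame. Every homomorphism $\rb:\Gamma\to G(k)$ lifts to $G(W)$ in each of the following cases.
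\begin{enumerate}
\item $G=\GL_n$. In this case $k$ may also be a finite field.
\item $G=\Sp_{2n}$ or $\SO_n$, and $p$ is odd.
\item $G$ is arbitrary and $p\geq 2h-1$.
\end{enumerate}
\end{theorem}

In these cases no irreducible component of the $W$-scheme $\Hom(\Gamma,G)$ lies in the special fiber. As a concrete instance, for $p\neq 2,3,7$ every $(2,3,7)$-generated subgroup of $\GL_n(\mathbf F_p)$ is the reduction of a $(2,3,7)$-generated subgroup of $\GL_n(\mathbf Z_p)$.

The earlier results known to us are the following.
\begin{enumerate}
\item At a tame prime, an absolutely irreducible linear representation lifts by the deformation theory of Weil \cite{Wei}.
\item For closed surfaces of genus at least two, $\Hom(\Gamma,\GL_n)$ has the expected dimension, by \cite{RBC} in characteristic zero and \cite{LS} in general. It is therefore flat, which gives lifts over possibly ramified extensions.
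\item For closed surfaces, Conti, Demarche and Florence \cite{CDF} lift representations in $\GL_n(\mathbf F_p)$ modulo powers of $p$, using Kummer flags. This is the closest precedent for Theorem \ref{A}(1).
\item For $\Gamma=\mathbf Z^2$ one has the commuting scheme. Sempliner and Yang \cite{SY} prove that it is normal and Cohen-Macaulay over fields of characteristic zero and, with two exceptions, of characteristic $p>h$.
\item For fixed $\Gamma$ and $G$, generic flatness gives lifts to characteristic zero for all $p$ outside an unspecified finite set.
\end{enumerate}

Now let $p$ be arbitrary and $G=\GL_n$. Let $q_j$ be the largest power of $p$ dividing $m_j$. Call $\rb$ \emph{exceptional} if $p=2$, every Jordan block of $\rb(x_j)$ has size $q_j$ for every $j$, and $\sum_{q_j>1}n/q_j$ is odd.

\begin{theorem}\label{B}
Suppose $g\geq 1$. A representation $\rb:\Gamma\to\GL_n(k)$ lifts to characteristic zero if and only if it is not exceptional. In particular, if $p$ is odd then every representation lifts.
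\end{theorem}

Let $L$ be a finite extension of $W[1/p]$ containing the $m_j$th roots of unity for all $j$, let $\OO$ be its ring of integers, and let $R^\square_\rb$ be the framed deformation ring of $\rb$ over $\OO$. A \emph{type} of $\rb$ is a tuple $(\chi_1,\dots,\chi_r)$ consisting of the characteristic polynomials of characteristic zero lifts $y_j$ of the matrices $\rb(x_j)$ such that $y_j^{m_j}=1$ and $\prod_j\det y_j=1$. The set of types depends only on the Jordan forms of the $\rb(x_j)$.

\begin{theorem}\label{C}
Suppose $g\geq 2$. For every $\rb:\Gamma\to\GL_n(k)$ the scheme $\Spec R^\square_\rb[1/p]$ is normal. The characteristic polynomials of $x_1,\dots,x_r$ give a bijection between its irreducible components and the types of $\rb$.
\end{theorem}

Neither tameness in Theorem \ref{A} nor positivity of the genus in Theorem \ref{B} can be dropped, even for odd $p$.

\begin{proposition}\label{D}
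The $(2,3,7)$ triangle group has a five-dimensional representation over $\overline{\mathbf F}_3$ that does not lift to characteristic zero.
\end{proposition}

\subsection{Methods}

For Theorem \ref{A} we find a scheme of representations that contains $\rb$ and is smooth over $W$ at $\rb$. We first lift the semisimplification of $\rb$ together with its centralizer. The remaining data lie in a unipotent group. We choose this group as small as possible in the sense of Kempf \cite{Kem}. The defining relation of $\Gamma$ is then linear in low weights, and its obstructions in high weights would be symmetries of the leading term of $\rb$ that optimality rules out. For $\GL_n$ the radical filtration gives a shorter argument, which we present first.

For Theorems \ref{B} and \ref{C} we show that the fibers of the product of $g\geq2$ commutators are normal complete intersections. The argument identifies singular points by duality, bounds the reducible locus, and applies Serre's criterion. This technique is used by Simpson \cite{Sim} for surface groups and by Iyengar \cite[Section 3]{Iye} for local Galois groups. Normality reduces irreducibility to connectedness. We check connectedness on a space of invariant flags of the kind used by Pappas and Rapoport \cite{PR}.

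\begin{remark}
Question \ref{Q} is not answered in every case. We give no criterion when $g=0$ and $p$ divides a period. For groups other than $\GL_n$ we treat only the primes listed in Theorem \ref{A}.
\end{remark}

\section{Representation Schemes}

\subsection{The Defining Equation}

Let $F$ be the free product of the free group on the $a_i,b_i$ and the cyclic groups $\langle x_j:x_j^{m_j}=1\rangle$. Then $\Gamma$ is the quotient of $F$ by the single relator $w=\prod[a_i,b_i]\prod x_j$. The functor $\Hom(\Gamma,G)$ is an affine scheme of finite type, and $R^\square_\rb$ is the completed local ring of $\Hom(\Gamma,\GL_n)_\OO$ at $\rb$.

Suppose $p$ is tame, $G$ is a smooth affine group over $W$, and $\rb:\Gamma\to G(k)$ is a homomorphism. A finite group of order prime to $p$ has no higher cohomology in characteristic $p$. Hence $\rb(x_j)$ lifts to an element $y_j\in G(W)$ with $y_j^{m_j}=1$. Define
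\begin{equation}\label{Phi}
\Phi:G^{2g+r}\to G,\qquad (A_i,B_i,h_j)\mapsto\prod_i[A_i,B_i]\prod_j h_jy_jh_j^{-1}.
\end{equation}
Points of $\Phi^{-1}(1)$ give representations of $\Gamma$, and $\rb$ comes from the $k$-point $(\rb(a_i),\rb(b_i),1)$.

\subsection{Linearization}

For an $F$-module $M$ define $\partial_M:M^{2g+r}\to M$ by $\partial_M(u_i,u_i',t_j)=c(w)$, where $c:F\to M$ is the cocycle with
\[
c(a_i)=u_i,\qquad c(b_i)=u_i',\qquad c(x_j)=(1-x_j)t_j .
\]
If the periods are invertible on $M$, every cocycle on $F$ has this form. With tangent spaces identified by right translation, the differential of $\Phi$ is $\partial_M$ for the adjoint module $M=\Lie G$.

The following standard computation is the form of Poincar\'e duality that we need.

\begin{lemma}\label{dual}
If $M$ is a finite-dimensional representation of $F$ over a field, the cokernel of $\partial_M$ is the space of coinvariants $M_F$.
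\end{lemma}

\begin{proof}
For a cocycle $c$ we have
\[
c([a,b])=(1-aba^{-1})c(a)+(1-aba^{-1}b^{-1}a^{-1})\,a\,c(b).
\]
So every invariant linear form kills the image of $\partial_M$. Conversely, let $f$ kill the image. Varying $u_1$ and $u_1'$ shows that $f$ is fixed by $a_1b_1a_1^{-1}$ and $a_1b_1a_1^{-1}b_1^{-1}a_1^{-1}$, which generate $\langle a_1,b_1\rangle$. The contribution of the next factor of $w$ to $c(w)$ is translated by $[a_1,b_1]$, which fixes $f$, so the same reasoning applies to that factor. Continuing along $w$, we find that every generator fixes $f$.
\end{proof}

\begin{lemma}\label{rank}
Let $N$ be a $W[\Gamma]$-module, finite free over $W$, with $\dim (N[1/p])_\Gamma=\dim (N/p)_\Gamma$. Then the scheme-theoretic kernel of $\partial_N$ is an affine space over $W$. If $p$ is tame, every cocycle $\Gamma\to N/p$ lifts to a cocycle $\Gamma\to N$.
\end{lemma}

\begin{proof}
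By Lemma \ref{dual}, $\partial_N$ has the same rank over $k$ as over $W[1/p]$. Its nonzero elementary divisors are therefore units, and both claims follow.
\end{proof}

\section{Tame Primes}

Throughout this section $p$ is tame.

\subsection{The General Linear Group}

\begin{proposition}\label{GL}
Let $k$ be finite or algebraically closed. Every finite-dimensional $k[\Gamma]$-module lifts to a $W[\Gamma]$-module that is free over $W$.
\end{proposition}

\begin{proof}
Let $S$ be simple. Then $k'=\End_\Gamma(S)$ is a finite field extension of $k$, and $S$ is an absolutely irreducible representation over $k'$, say of dimension $d$. Form \eqref{Phi} for $\GL_d$ over $W(k')$. The product $\prod\det y_j$ is a root of unity of order prime to $p$ that reduces to $1$, so it equals $1$ and $\Phi$ lands in $\SL_d$. By Lemma \ref{dual} and Schur's lemma, the image of the differential at $S$ has codimension one in $\mathfrak{gl}_d$. Thus $\Phi:\GL_d^{2g+r}\to\SL_d$ is smooth at $S$, and $S$ lifts to a $W(k')[\Gamma]$-lattice $\widetilde S$.

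Fix one such lift for each isomorphism class. For any two lattices, the rank of $\Hom_\Gamma$ is at most the dimension of $\Hom_\Gamma$ between their reductions. It follows that $\rk_W\Hom_\Gamma(\widetilde S',\widetilde S)=\dim_k\Hom_\Gamma(S',S)$ for all simple $S,S'$.

We prove by induction on the length that every module $M$ has a lift $\widetilde M$ with
\begin{equation}\label{good}
\rk_W\Hom_\Gamma(\widetilde M,\widetilde S)=\dim_k\Hom_\Gamma(M,S)\quad\text{for all simple }S.
\end{equation}
Let $M\neq0$ have radical $M'$ and semisimple quotient $T=M/M'$. Choose a lift $\widetilde M'$ satisfying \eqref{good}, and lift $T$ to a direct sum $\widetilde T$ of the chosen lattices $\widetilde S$. Put $N=\Hom_W(\widetilde T,\widetilde M')$. On each fiber, the coinvariants of $N$ are dual to the space of $\Gamma$-maps from $\widetilde M'$ to $\widetilde T$. So Lemma \ref{rank} applies, and the cocycle defining $M$ lifts. We obtain a lift
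\[
0\to\widetilde M'\to\widetilde M\to\widetilde T\to 0 .
\]
Finally,
\[
\rk_W\Hom_\Gamma(\widetilde M,\widetilde S)\geq\rk_W\Hom_\Gamma(\widetilde T,\widetilde S)=\dim_k\Hom_\Gamma(T,S)=\dim_k\Hom_\Gamma(M,S),
\]
which gives \eqref{good}.
\end{proof}

\subsection{Lifting Centralizers}

We turn to parts (2) and (3) of Theorem \ref{A}. In part (3), the map $G\to G^{\mathrm{ad}}\times G/G^{\mathrm{der}}$ is a central isogeny of degree prime to $p$. It is \'etale, so a lift for the target gives a lift for $G$. For a torus we may use Teichm\"uller representatives. We may therefore assume that $G$ is adjoint. Its Killing form is then nondegenerate modulo $p$ \cite[I.4.8]{SS}.

Let $V$ be the standard representation in part (2) and the adjoint representation in part (3). In both cases $G\subset\GL(V)$, and the trace form $\langle\ ,\ \rangle$ of $V$ is nondegenerate on $\fg=\Lie G_k$. We write $\fg_W=\Lie G$. The next lemma is Richardson's tangent space argument \cite{Ric}.

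\begin{lemma}\label{smooth}
Let $A=k$ or $k[\varepsilon]/(\varepsilon^2)$, and regard $\mathbf G=G(A)$ as an algebraic group over $k$. The scheme-theoretic centralizer of any homomorphism $\Gamma\to\mathbf G$ is smooth.
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_s)$ be the tuple of images of the generators. Its centralizer in $\GL(V\otimes A)$ is the unit group of an algebra, so it is smooth. The tangent space at $y$ to the $\GL(V\otimes A)$-orbit therefore consists of the tuples $(\eta-\Ad(y_i)\eta)_i$. The trace form provides a $\mathbf G$-equivariant projection $\End(V\otimes A)\to\Lie\mathbf G$. Hence any such tuple with entries in $\Lie\mathbf G$ comes from some $\eta\in\Lie\mathbf G$. The $\mathbf G$-orbit of $y$ thus has dimension at most $\dim\mathbf G-\dim(\Lie\mathbf G)^\Gamma$. So the dimension of the centralizer is at least that of its Lie algebra.
\end{proof}

A homomorphism to $G(k)$ is \emph{completely reducible} if, whenever its image lies in a parabolic subgroup, it lies in a Levi factor of that subgroup. We use three facts about this notion.
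\begin{itemize}
\item If $P$ is a minimal parabolic containing the image of $\rb$, the projection of $\rb$ to a Levi factor of $P$ is completely reducible \cite[Section 3]{Ser05}.
\item The centralizer of a completely reducible homomorphism has reductive identity component \cite[Proposition 3.12]{BMR}.
\item For $\Sp(V)$ and $\SO(V)$ with $p$ odd, complete reducibility is equivalent to semisimplicity of $V\otimes k$ \cite[Section 3]{Ser05}.
\end{itemize}

\begin{proposition}\label{full}
Let $\rho_0:\Gamma\to G(k)$ be completely reducible, and let $\lambda$ be a cocharacter of $G_k$ commuting with it. Then $\rho_0$ and $\lambda$ have commuting lifts $\sigma$ and $\widetilde\lambda$ over $W$ such that
\[
\rk_W\fg_W^{\sigma(\Gamma)}=\dim_k\fg^{\rho_0(\Gamma)} .
\]
\end{proposition}

\begin{proof}
\emph{Classical groups.} Write $V\otimes k=\bigoplus_S S\otimes M_S$ with the $S$ simple and pairwise nonisomorphic. The cocharacter $\lambda$ grades each $M_S$. The form on $V\otimes k$ is a sum of tensor products of an invariant pairing $S\times S^\vee\to k$ and a perfect graded pairing $M_S\times M_{S^\vee}\to k$. If $S\cong S^\vee$, each of these two pairings is symmetric or alternating.

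If $S\not\cong S^\vee$, choose dual lifts of $S$ and $S^\vee$ by Proposition \ref{GL}. If $S\cong S^\vee$, consider the isometry group of $S$. Its Lie algebra is self-dual and has no $\Gamma$-invariants, because $p$ is odd. By Lemma \ref{dual}, the map \eqref{Phi} for this group is smooth at $S$, so $S$ lifts with its form. Lift the graded spaces $M_S$ and their pairings by lifting Gram matrices.

The resulting lattice with its form is isometric to $V$ compatibly with reduction, since the scheme of isometries is smooth. This defines $\sigma$ and $\widetilde\lambda$. The determinant of $\sigma$ takes values $\pm1$ and reduces to $1$, so it is trivial. Every $\Gamma$-endomorphism of $V\otimes k$ lifts by construction, and $\fg_W$ is an equivariant direct summand of $\End(V)$. This gives the equality of ranks.

\emph{Adjoint groups.} Let $H$ be the identity component of the centralizer of $\rho_0$. It is reductive, and $\Lie H=\fg^\Gamma$ by Lemma \ref{smooth}.

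For an $H$-module $E$, let $n_H(E)$ be the maximum of $\sum_{\alpha>0}\langle\chi,\alpha^\vee\rangle$ over its weights $\chi$, and define $n_G$ in the same way. Then $n_G(\fg)=2h-2<p$. The identity component of a centralizer is saturated in the sense of Serre. For a saturated connected reductive subgroup one has $n_H(\fg)\leq n_G(\fg)$ \cite[Part II]{Ser98}. A module with $n_H<p$ is a direct sum of irreducible induced modules $H^0(\chi)$ \cite[Section 5]{Ser05}, and induced modules have no higher cohomology \cite[II.4.13]{Jan}. We draw three conclusions.
\begin{itemize}
\item $H^1(H,\fg)=H^2(H,\fg)=0$.
\item The Killing form is nondegenerate on $\fg^H$, since $\fg$ is a semisimple $H$-module.
\item The simple factors of $H$ have Coxeter number at most $h<p$, so the center of $H$ is smooth.
\end{itemize}

Let $\widetilde H$ be the split reductive group over $W$ with special fiber $H$. Since $H^2(H,\fg)=0$, the inclusion of $H$ lifts to compatible homomorphisms $\iota_s:\widetilde H\to G$ over $W/p^s$ \cite[III.2.1]{SGA3}. Let $C_s\subset G(W/p^s)$ be the group of elements centralizing $\iota_s$. Since $H^1(H,\fg)=0$, the map $C_{s+1}\to C_s$ is surjective, with kernel $\fg^H$. The image of $\rho_0$ lies in $C_1$.

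Suppose $\rho_0$ has been lifted to $C_s$. Lift the generators to $C_{s+1}$, keeping the relations $x_j^{m_j}=1$. Then $w$ takes a value $e\in\fg^H$. By Lemma \ref{dual} we can change the lifts so that $e=0$, provided $e$ is orthogonal to $(\fg^H)^\Gamma=(\Lie H)^H$. This space is the Lie algebra of the center of $H$, so it is spanned by the differentials of central cocharacters $\nu$ of $\widetilde H$.

For such a $\nu$, let $E_i$ be the weight spaces of $\iota_{s+1}\circ\nu$ on $\fg_W/p^{s+1}$. The formula $\psi(y)=\prod_i\det(y|E_i)^i$ defines a character of $C_{s+1}$, and
\[
1+p^s\langle d\nu,e\rangle=\psi(w)=\prod_j\psi(x_j).
\]
The right side has order prime to $p$, so $\langle d\nu,e\rangle=0$. Hence the lift extends to $C_{s+1}$.

In the limit we obtain $\sigma$. The cocharacter $\lambda$ lies in $H$ and lifts to $\widetilde H$, which gives $\widetilde\lambda$. Finally, $\sigma(\Gamma)$ fixes the image of $\Lie\widetilde H$, which has rank $\dim\fg^\Gamma$.
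\end{proof}

\subsection{The Optimal Parabolic}

For a cocharacter $\lambda$ of $G_k$, let $P_\lambda$ be its parabolic subgroup, $L_\lambda$ its centralizer, and $\fg=\bigoplus\fg_j$ its weight decomposition. For $m\geq1$ let $U_{\lambda,m}$ be the normal subgroup of $P_\lambda$ generated by the root groups of weight at least $m$. If $\rb$ has image in $P_\lambda$, write $\rho_\lambda$ for its projection to $L_\lambda$. Fix a conjugation-invariant norm on cocharacters, given on a maximal torus by an integral positive definite quadratic form.

Proposition \ref{full} lifts completely reducible homomorphisms, so we assume that $\rb$ is not completely reducible. We are free to replace it by a conjugate.

\begin{definition}
A pair $(\lambda,m)$ is \emph{admissible} for $\rb$ if $\rb(\Gamma)\subset P_\lambda$, the projection $\rho_\lambda$ is completely reducible, and $\rb(\gamma)\rho_\lambda(\gamma)^{-1}\in U_{\lambda,m}$ for all $\gamma\in\Gamma$.
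\end{definition}

\begin{lemma}
There is an admissible pair for which $m/\|\lambda\|$ is maximal.
\end{lemma}

\begin{proof}
A minimal parabolic containing $\rb(\Gamma)$ gives an admissible pair with $m=1$. Given any admissible pair, conjugate so that $\lambda$ lies in a fixed maximal torus $T$. Consider the polyhedron of $\mu\in X_*(T)\otimes\mathbf R$ such that, for every root $\alpha$,
\[
\langle\alpha,\mu\rangle=0\ \text{ if }\langle\alpha,\lambda\rangle=0,\qquad
\langle\alpha,\mu\rangle\geq1\ \text{ if }\langle\alpha,\lambda\rangle\geq m .
\]
It contains $\lambda/m$. It does not contain $0$, because $\rb\neq\rho_\lambda$. Each rational point $\lambda'/m'$ of it gives an admissible pair, since $L_\lambda\subset L_{\lambda'}$ and $U_{\lambda,m}\subset U_{\lambda',m'}$. Its point of least norm is rational, and only finitely many such polyhedra occur.
\end{proof}

Fix such a pair, and let $\Gamma$ act on $\fg$ through $\rho_\lambda$. The image of $\rb\rho_\lambda^{-1}$ in $U_{\lambda,m}/U_{\lambda,m+1}=\fg_m$ is a cocycle $c$. Conjugating $\rb$ by $U_{\lambda,m}$ changes $c$ by an arbitrary coboundary. By maximality, the class $v\in H^1(\Gamma,\fg)$ of $c$ is nonzero.

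\begin{proposition}\label{stab}
Let $j>0$ and $\xi\in\fg_{-j}^\Gamma$. If the cocycle $\gamma\mapsto[c(\gamma),\xi]$ is a coboundary, then $\xi=0$.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the centralizer of $\rho_\lambda$. It is reductive, contains the image of $\lambda$, and acts on $H^1(\Gamma,\fg)$. For a cocharacter $\mu$ of $H$, let $e(v,\mu)$ be the least $\mu$-weight occurring in $v$. Thus $e(v,\lambda)=m>0$.

Kempf's theorem \cite[Theorem 3.4 and Corollary 3.5]{Kem} gives the following. The ratio $e(v,\mu)/\|\mu\|$ attains its maximum. All maximizers define the same parabolic subgroup $P(v)$ of $H$, and every maximal torus of $P(v)$ contains a maximizer. The stabilizer of $v$ in $H(k)$ lies in $P(v)$.

We show that $\lambda$ is a maximizer, by the usual comparison of a vector with its leading term (cf.\ \cite{Nes}). Choose a maximizer $\mu_1$ in a maximal torus of $H$ contained in $P(v)\cap P_\lambda$. For some $u$ in the unipotent radical of $H\cap P_\lambda$, the cocharacter $\mu=u\mu_1u^{-1}$ commutes with $\lambda$. The vector $v$ is a $\lambda$-weight component of $uv$, so
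\[
m':=e(v,\mu)\geq e(uv,\mu)=e(v,\mu_1).
\]
Hence $\mu$ is also a maximizer.

The components of $c$ of $\mu$-weight less than $m'$ are coboundaries. Remove them by conjugating $\rb$ by an element of $U_{\lambda,m}$. For this conjugate, every root occurring in $\rb\rho_\lambda^{-1}$ either has $\lambda$-weight greater than $m$, or has $\lambda$-weight $m$ and $\mu$-weight at least $m'$. Also $\rho_\lambda$ commutes with $\lambda$ and $\mu$. So $(N\lambda+\mu,Nm+m')$ is admissible for large $N$, and
\[
\frac{m}{\|\lambda\|}\geq\frac{Nm+m'}{\|N\lambda+\mu\|}\geq\frac{Nm+m'}{N\|\lambda\|+\|\mu\|}.
\]
Therefore $m/\|\lambda\|\geq m'/\|\mu\|$. Thus $\lambda$ is a maximizer, and the stabilizer of $v$ in $H(k)$ lies in $P_\lambda$.

Let $Z$ be the identity component of the centralizer of $(1+\varepsilon c)\rho_\lambda$ in $G(k[\varepsilon]/(\varepsilon^2))$. Reduction modulo $\varepsilon$ maps $Z(k)$ into the stabilizer of $v$ in $H(k)$. By Lemma \ref{smooth}, $Z$ is reduced, so its Lie algebra maps into $\Lie P_\lambda$. If $[c(\gamma),\xi]=\eta-\gamma\eta$ for all $\gamma$, then $\xi+\varepsilon\eta\in\Lie Z$. Hence $\xi\in\fg_{-j}\cap\Lie P_\lambda=0$.
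\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}
Part (1) is Proposition \ref{GL}. For the other parts keep the notation above, and apply Proposition \ref{full} to $\rho_\lambda$ and $\lambda$. Let $\fg_{W,j}$ and $U_m$ be the weight spaces and unipotent groups over $W$ defined by $\widetilde\lambda$. For each $j$ we have $\rk_W\fg_{W,j}^\Gamma\leq\dim_k\fg_j^\Gamma$. The sums over $j$ agree, so equality holds for every $j$. Since $\fg_{W,j}$ is dual to $\fg_{W,-j}$, each $\fg_{W,j}$ satisfies the hypothesis of Lemma \ref{rank}.

Define $\Phi:U_m^{2g+r}\to U_m$ by evaluating $w$ at
\[
a_i\mapsto u_i\sigma(a_i),\qquad b_i\mapsto u_i'\sigma(b_i),\qquad x_j\mapsto h_j\sigma(x_j)h_j^{-1}.
\]
Since $p\nmid m_j$, the elements $\rb(x_j)$ and $\rho_\lambda(x_j)$ are conjugate under $U_m(k)$. So $\rb$ comes from a $k$-point $y$ of $\Phi^{-1}(1)$.

Use root coordinates on $U_m/U_{2m}$. Their weights lie in $[m,2m)$, so every homogeneous polynomial of weight in this range is linear. Consequently the group law is addition, the centralizer of $\widetilde\lambda$ acts linearly, and
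\[
U_m/U_{2m}\cong N:=\bigoplus_{m\leq j<2m}\fg_{W,j}.
\]
Modulo $U_{2m}$ the map $\Phi$ is $\partial_N$. By Lemma \ref{rank}, the scheme $Y=\Phi^{-1}(U_{2m})$ is smooth over $W$. It now suffices to prove that $\Phi:Y\to U_{2m}$ has surjective differential at $y$. For then $\Phi^{-1}(1)$ is smooth over $W$ at $y$, and Hensel's lemma lifts $y$ to a $W$-point.

Put $\fu_m=\bigoplus_{j\geq m}\fg_j$. The tangent space of $Y_k$ at $y$ is the preimage of $\fu_{2m}$ under $\partial_{\fu_m}$, where $\Gamma$ acts on $\fu_m$ through $\rb$. By Lemma \ref{dual}, we must show that every $\rb$-invariant linear form $f$ on $\fu_m$ kills $\fu_{2m}$.

Suppose not. Then $f=\langle\xi,\cdot\rangle$ with
\[
\xi=\xi_{-j}+\dots+\xi_{-m},\qquad \xi_i\in\fg_i,\qquad \xi_{-j}\neq0,\qquad j\geq 2m .
\]
Invariance says that $\Ad\rb(\gamma)\xi$ and $\xi$ agree in all weights at most $-m$. The operator $\Ad(\rb(\gamma)\rho_\lambda(\gamma)^{-1})$ equals $1+\ad c(\gamma)$ up to terms that raise weights by more than $m$. In weight $-j$ we find that $\xi_{-j}$ is fixed by $\rho_\lambda$. In weight $m-j\leq-m$ we find
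\[
\Ad\rho_\lambda(\gamma)\,\xi_{m-j}+[c(\gamma),\xi_{-j}]=\xi_{m-j}.
\]
Proposition \ref{stab} now gives $\xi_{-j}=0$, a contradiction.
\end{proof}

\section{Normality}

From now on $G=\GL_n$ and $p$ is arbitrary. Let
\[
\kappa:\GL_n^{2g}\to\SL_n,\qquad (A_i,B_i)\mapsto\prod_i[A_i,B_i].
\]
Dimension estimates for its fibers are known (see \cite{RBC,LS}). We need all fibers in all characteristics, so we include a proof.

\begin{proposition}\label{normal}
If $g\geq2$, then $\kappa$ is a flat morphism of $\OO$-schemes with geometrically normal fibers.
\end{proposition}

\begin{proof}
By the fiberwise criterion for flatness we may work over an algebraically closed field. Regard tuples as representations of the free group of rank $2g$, and put $\delta_n=(2g-1)n^2+1$. Every component of a fiber has dimension at least $\delta_n$. By Lemma \ref{dual}, $\kappa$ is smooth at every tuple with only scalar endomorphisms.

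We show by induction on $n$ that the reducible tuples in a fiber $\kappa^{-1}(z)$ form a set of dimension less than $\delta_n$. It will follow that the fiber has pure dimension $\delta_n$. For $n=1$ there is nothing to prove.

A reducible tuple has a submodule $M'$ of dimension $a>0$ with irreducible quotient $M''$ of dimension $b=n-a>0$. The underlying subspace is $z$-stable and varies in dimension at most $ab$. Once it is fixed, $M'$ and $M''$ lie in fibers of the corresponding maps for $\GL_a$ and $\GL_b$. These have dimension at most $\delta_a$ and $\delta_b$.

The off-diagonal blocks satisfy an affine linear equation with linear part $\partial_{\Hom(M'',M')}$. By Lemma \ref{dual}, its solution set is empty or has dimension $(2g-1)ab+e$. Here $e\leq a/b$ is the dimension of the space of equivariant maps $M'\to M''$.

The locus where $e=0$ therefore has dimension at most
\[
ab+\delta_a+\delta_b+(2g-1)ab=\delta_n+1-(2g-2)ab\leq\delta_n+1-2ab .
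\]
If $e>0$, then $M''$ is isomorphic to a composition factor of $M'$. For fixed $M'$ it varies in dimension $b^2-1\leq\delta_b-4$. This locus has dimension at most $\delta_n-3-2ab+a\leq\delta_n-4$. The induction is complete. Since $\kappa$ is a map of smooth varieties whose fibers have the expected dimension, it is flat and its fibers are local complete intersections.

If $n\geq3$, then $ab\geq2$, so the singular locus of a fiber has codimension at least $3$. If $n=2$, a singular tuple lies in the centralizer of a nonscalar matrix. These centralizers are two-dimensional and form a two-dimensional family. So the singular locus has dimension at most $4g+2\leq\delta_2-3$. Serre's criterion now gives normality.
\end{proof}

\section{Irreducible Components}

\subsection{Existence of Types}

We write $[\theta]$ for the Teichm\"uller representative of $\theta\in k^\times$.

\begin{lemma}\label{types}
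A representation $\rb:\Gamma\to\GL_n(k)$ has a type if and only if it is not exceptional. In that case the lifts $y_j$ can be chosen in $\GL_n(\OO)$.
\end{lemma}

\begin{proof}
Fix $j$ and put $q=q_j$. A lift $y$ of $\rb(x_j)$ with $y^{m_j}=1$ has determinant $[\det\rb(x_j)]\zeta_j$ for some $\zeta_j\in\mu_q$. Since $\prod_j\det\rb(x_j)=1$, we must decide whether $\prod_j\zeta_j$ can equal $1$.

The Jordan blocks of $\rb(x_j)$ have size at most $q$. A block of size $s$ and eigenvalue $\theta$ is lifted by multiplication by $t$ on
\[
\OO[t]\Big/\prod_{\zeta\in B}(t-[\theta]\zeta),
\]
for any subset $B\subset\mu_q$ of size $s$. If $0<s<q$, the sums of $s$ distinct integers from $\{0,\dots,q-1\}$ take $s(q-s)+1\geq q$ consecutive values. So if some block has size less than $q$, every $\zeta_j\in\mu_q$ occurs.

If all blocks have size $q$, then by Nakayama's lemma any lift is free over the group algebra of the $p$-part of $\langle x_j\rangle$. This forces $\zeta_j=(-1)^{(q-1)n/q}$.

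For odd $p$ we may therefore take all $\zeta_j=1$. For $p=2$, a single block of size less than $q_j$, for some $j$, lets us correct the sign. If there is no such block, then $\prod_j\zeta_j=1$ exactly when $\sum_{q_j>1}n/q_j$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
A lift of $\rb$ determines a type, so exceptional representations do not lift. Conversely, choose $y_j$ as in Lemma \ref{types}. A $k$-point of a flat $\OO$-scheme of finite type lifts to the ring of integers of a finite extension of $L$. If $g\geq2$, apply this to the fiber of $\kappa$ over $(y_1\cdots y_r)^{-1}$, which is flat by Proposition \ref{normal}.

Let $g=1$. If every $\rb(x_j)$ is scalar, it has order prime to $p$. We may then replace each $m_j$ by $m_j/q_j$ and apply Proposition \ref{GL}.

Otherwise choose $s$ with $\rb(x_s)$ nonscalar. Let $Y\subset\GL_n^3$ be the $\OO$-scheme of triples $(A,B,h)$ with
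\[
[A,B]\,y_1\cdots y_{s-1}\,(hy_sh^{-1})\,y_{s+1}\cdots y_r=1 .
\]
The left side lies in $\SL_n$, so $Y$ is locally cut out by $n^2-1$ equations. If $\dim Y_k\leq2n^2+1$, these equations and a uniformizer form a regular sequence. Then $Y$ is flat, and $\rb$ lifts.

Larsen and Lu \cite{LLu} prove that over any field the commutator map $\SL_n^2\to\SL_n$ is flat away from the center. Hence the pairs in $\GL_n^2$ with a given nonscalar commutator form a set of dimension $n^2+1$. On $Y_k$ the element $h$ determines $[A,B]$. So the locus where $[A,B]$ is nonscalar has dimension at most $2n^2+1$.

There are finitely many possible scalar values of $[A,B]$. For each value and each $A$, the possible $B$ form the empty set or a coset of the centralizer of $A$. The pairs $(A,B)$ therefore vary in dimension at most that of the commuting variety, which is $n^2+n$ \cite{MT}. The element $h$ lies in a coset of the centralizer of $\rb(x_s)$, of dimension at most $n^2-2n+2$. The total is at most $2n^2-n+2\leq 2n^2$.
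\end{proof}

\begin{corollary}
Suppose $g\geq1$. Then $\Gamma$ has a representation over $k$ that does not lift to characteristic zero if and only if $p=2$, some period is even, and the maximum of the $q_j$ is attained an odd number of times.
\end{corollary}

\begin{proof}
Let $q=\max q_j$. An exceptional representation has $q>1$ and $q\mid n$. The terms $n/q_j$ with $q_j<q$ are even, so the condition is necessary. Conversely, take $n=q$ and send $x_j$ to a unipotent matrix with all blocks of size $q_j$. Every element of $\SL_n(k)$ is a commutator \cite{Sho}, so this extends to an exceptional representation of $\Gamma$.
\end{proof}

\subsection{Connectedness}

Let $\chi=\prod_{i=1}^s(t-\xi_i)^{n_i}$ have degree $n$, where the $\xi_i\in\OO$ are distinct $m$th roots of unity. Let $\mathcal C_\chi$ be the $\OO$-scheme of pairs $(y,V_\bullet)$, where $y\in\GL_n$ and $0=V_0\subset\dots\subset V_s$ is a flag in the standard module with
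\[
\rk V_i/V_{i-1}=n_i,\qquad (y-\xi_i)V_i\subset V_{i-1}.
\]
It is an affine space bundle over a flag scheme, so it is smooth over $\OO$. On it we have $y^m=1$. The projection $\mathcal C_\chi\to\GL_n$ is proper. Over $L$ the flag is determined by the eigenspaces of $y$, so the projection is an isomorphism onto the semisimple conjugacy class with characteristic polynomial $\chi$.

\begin{lemma}\label{fiber}
The fiber of $\mathcal C_\chi\to\GL_n$ over $\overline y\in\GL_n(k)$ is nonempty exactly when $\overline y$ has a characteristic zero lift $y$ with $y^m=1$ and characteristic polynomial $\chi$. If it is nonempty, it is connected.
\end{lemma}

\begin{proof}
The first assertion follows from smoothness in one direction and properness in the other. For the second, split the flags along the generalized eigenspaces of $\overline y$. The reduced fiber becomes a product of fibers of maps $T^*(\GL_d/P)\to\mathfrak{gl}_d$. Each such map is proper and birational onto the closure of a nilpotent orbit. These closures are normal in every characteristic \cite{Don}. Zariski's main theorem shows that the fibers are connected.
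\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}
Put $X=\Hom(\Gamma,\GL_n)_\OO$ and $R=R^\square_\rb$. The generic fiber $X_L$ is the disjoint union of open and closed subschemes $X^\tau$. Here $\tau=(\chi_j)$ records the characteristic polynomials of the $x_j$, and the associated determinants have product $1$. For each such $\tau$ set
\[
\widetilde X^\tau=\GL_n^{2g}\times_{\SL_n}\prod_j\mathcal C_{\chi_j},
\]
where the maps to $\SL_n$ are $\kappa$ and $(y_1\cdots y_r)^{-1}$. By Proposition \ref{normal}, $\widetilde X^\tau$ is flat with normal fibers over a smooth $\OO$-scheme. So it is normal and $\OO$-flat. The map $\widetilde X^\tau\to X$ is proper and identifies $\widetilde X^\tau_L$ with $X^\tau$.

Let $Z^\tau=\widetilde X^\tau\times_X\Spec R$. Since $X$ is excellent, the morphism $\Spec R\to X$ is regular, so $Z^\tau$ is normal and $\OO$-flat. Moreover
\[
\Spec R[1/p]=\bigsqcup_\tau Z^\tau[1/p],
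\]
which proves normality.

The fiber of $Z^\tau$ over the closed point of $\Spec R$ is a product of the fibers in Lemma \ref{fiber}. It is empty unless $\tau$ is a type of $\rb$, and it is nonempty and connected when $\tau$ is a type. By properness, every connected component of $Z^\tau$ meets this fiber. So $Z^\tau$ is empty in the first case. In the second it is connected and normal, hence irreducible. By flatness $Z^\tau[1/p]$ is then a nonempty open subset, so it is irreducible too.
\end{proof}

\section{A Representation with No Lift}

We finish by proving Proposition \ref{D}. Let $k=\overline{\mathbf F}_3$ and
\[
\Gamma=\langle x,y,z:x^3=y^2=z^7=xyz=1\rangle .
\]
This group is perfect. Through its quotient $\mathrm{PSL}_2(\mathbf F_7)$ it has Klein's three-dimensional representation. In it, $y$ has eigenvalues $1,-1,-1$, and $z$ has no eigenvalue $1$. Let $T$ be a reduction of this representation modulo $3$.

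A reducible three-dimensional module would have a one-dimensional, hence trivial, composition factor. So $T$ is irreducible. The element $x$ acts on $T$ by a single Jordan block, since otherwise its fixed space would meet the $(-1)$-eigenspace of $y$. Thus $T$ is free over $k[\langle x\rangle]$. The same statements hold for $T^\vee$.

\begin{lemma}
There is a uniserial $k[\Gamma]$-module $M$ with composition factors $k,T,k$, in this order.
\end{lemma}

\begin{proof}
For any module $E$, the cocycles $\Gamma\to E$ form the kernel of a linear map
\[
\ker(1+x+x^2)\oplus(1-y)E\oplus(1-z)E\to E .
\]
For $E=T^\vee$ this kernel has dimension at least $2+2+3-3=4$, while the coboundaries have dimension $3$. So there is a nonsplit extension $0\to k\to E\to T\to0$.

This extension splits over $\langle x\rangle$. The cocycles with values in $E$ therefore have dimension at least $3+2+3-4=4$, and the coboundaries again have dimension $3$. Let $0\to E\to M\to k\to0$ be a nonsplit extension. Since $H^1(\Gamma,k)=0$, its class remains nonzero in $H^1(\Gamma,T)$. Hence $M$ is uniserial.
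\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
Suppose $M$ lifts, and let $V$ be the resulting representation over an algebraically closed field of characteristic zero. Since $M$ is uniserial, $\dim V^\Gamma\leq1$ and $\dim V_\Gamma\leq1$. The orders of $y$ and $z$ are prime to $3$, so $\dim V^y=3$ and $\dim V^z=2$. Put $f=\dim V^x$.

Comparing cocycles with coboundaries by Lemma \ref{dual} gives Scott's inequality \cite{Sco}
\[
(5-f)+2+3\geq(5-\dim V^\Gamma)+(5-\dim V_\Gamma).
\]
Thus $f\leq\dim V^\Gamma+\dim V_\Gamma\leq2$.

Since $x$ has a Jordan block of size $3$ on $M$, all three cube roots of unity are eigenvalues of $x$ on $V$. Since $\det x=1$, the two primitive ones have multiplicities that are congruent modulo $3$. These multiplicities are positive and add up to $3$ or $4$. So both equal $2$, and $f=1$.

The inequality now shows that $V$ has a trivial composition factor. On every other composition factor $x$ has no eigenvalue $1$, so both $x$ and $y$ satisfy quadratic equations. An irreducible module generated by two such operators has dimension at most $2$: after shifting and scaling they become involutions $s,t$, and for an eigenvector $u$ of $st$ the span of $u$ and $su$ is invariant. Hence all composition factors of $V$ have dimension at most $2$. This is impossible, because the reduction of $V$ has the three-dimensional composition factor $T$.
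\end{proof}

\end{document}
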